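\documentclass{amsproc}
\usepackage[all]{xy}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\ModA}{\mbox{\rm Mod-}A}
\newcommand{\modA}{\mbox{\rm mod-}A}
\newcommand{\projA}{\mbox{\rm proj-}A}
\newcommand{\ra}{\longrightarrow}

\begin{document}

\title[Silting modules and $\tau$-tilting finiteness]{An elementary proof of the
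silting characterisation of $\tau$-tilting finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angeleri H\"ugel, Marks and Vit\'oria characterised $\tau$-tilting finite algebras
by the absence of large silting modules, and also by having only finitely many ring
epimorphisms $A\ra B$ with $\Tor_1^A(B,B)=0$ up to equivalence, which they
classified. We give a short proof of these results that uses neither purity, nor
transfinite filtrations, nor the theorem of Demonet, Iyama and Jasso on functorially
finite torsion classes. The argument also shows that every ring epimorphism starting
in a $\tau$-tilting finite algebra has a finite dimensional codomain.
\end{abstract}

\maketitle

\section*{Introduction}

Over a finite dimensional algebra $A$, the support $\tau$-tilting modules of
\cite{AIR} are the finite dimensional instances of the silting modules of
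\cite{AMV1}. If there are only finitely many of them up to equivalence, then $A$ is
called $\tau$-tilting finite. Demonet, Iyama and Jasso \cite{DIJ} proved that this
happens precisely when all torsion classes of finite dimensional modules are
functorially finite. Angeleri H\"ugel, Marks and Vit\'oria \cite{AMV3} then
discovered that the condition also governs infinite dimensional modules. It holds
exactly when each silting module is equivalent to a finite dimensional one, and
exactly when, up to equivalence, only finitely many ring epimorphisms $A\ra B$
satisfy $\Tor_1^A(B,B)=0$. In that case these ring epimorphisms are finite
dimensional universal localisations, and they are parametrised by the basic support
$\tau$-tilting modules.

The proof in \cite{AMV3} combines several theories. It starts from the results of
\cite{DIJ}, which rest on mutation and on the Brenner--Butler theorem. It passes to
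large modules by means of purity, and it finds a large silting module through the
description of definable torsion classes in \cite{AH}. Ring epimorphisms are treated
by transfinite induction along filtrations, together with results from \cite{AMV2}
and \cite{MS1}. Further characterisations were later obtained in \cite{Se} and
\cite{AS} using purity and cosilting theory, but we are not aware of a simpler proof
of the original theorem in the literature.

In this note we prove the main results of \cite{AMV3} (Theorems~\ref{bij}
and~\ref{main} below) directly from the definition of a silting module. Two
arguments account for most of the saving. First, the modules that vanish when
tensored with the cokernel of a ring epimorphism $A\ra B$ form a torsion class
containing $B$. This remark replaces the transfinite inductions, and over a
$\tau$-tilting finite algebra it shows at once that $B$ is finite dimensional.
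Second, we give a short proof of a mutation statement from \cite{DIJ} which is
insensitive to the size of the modules involved, so that torsion classes never have
to be transported from finite dimensional to large modules. The large silting module
that we need is written down by generators and relations.

We keep from \cite{DIJ} and \cite{AMV3} the idea of intersecting a descending chain
of torsion classes, and Section~\ref{sec:alpha} follows Marks and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{MS1}. Other debts are indicated where they occur.
All of these steps are proved here. Beyond textbook module theory, we rely only on
the classical facts about ring epimorphisms collected in Theorem~\ref{classical} and,
in order to translate Definition~\ref{def:finite}, on the dictionary between support
$\tau$-tilting and silting modules.

\subsection*{Notation}
We fix a finite dimensional algebra $A$ over an arbitrary field. Modules are right
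modules. We write $\ModA$, $\modA$ and $\projA$ for the categories of all, of finite
dimensional, and of finite dimensional projective $A$-modules. The class $\Gen(M)$
consists of the quotients of direct sums of copies of $M$, and $\Hom_A(M,X)$ is
regarded as a right $\End_A(M)$-module by composition.

A \emph{torsion class} is a class $\Tcal\subseteq\ModA$ closed under quotients, direct
sums and extensions. Every module $X$ has a largest submodule in $\Tcal$. The quotient
by this submodule, the \emph{torsionfree quotient} of $X$, receives no non-zero map
from $\Tcal$. We denote by $\Tcal_M$ the smallest torsion class containing $M$. Each
non-zero $Y\in\Tcal_M$ satisfies $\Hom_A(M,Y)\neq0$, because the modules without
non-zero maps to $Y$ form a torsion class.

A \emph{left $\Tcal$-approximation} of $A$ is a map $f\colon A\ra M$ with $M\in\Tcal$
through which all maps from $A$ to modules in $\Tcal$ factor. It is \emph{minimal} if
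every $g\in\End_A(M)$ with $gf=f$ is invertible.

\section{Silting classes and ring epimorphisms}

\subsection{Silting classes}
For a map $\sigma\colon P\ra Q$ between projective modules, put
\begin{align*}
\Dcal_\sigma&=\{X\in\ModA\mid \Hom_A(\sigma,X)\text{ is surjective}\},\\
\Xcal_\sigma&=\{X\in\ModA\mid \Hom_A(\sigma,X)\text{ is bijective}\}.
\end{align*}
The class $\Dcal_\sigma$ is closed under quotients and extensions, and also under
direct sums if $\sigma$ is a map in $\projA$. Note that the kernel of
$\Hom_A(\sigma,X)$ is $\Hom_A(\Coker\sigma,X)$.

\begin{lemma}\label{snake}
Let $0\ra K\ra Y\ra Z\ra0$ be exact with $Y\in\Dcal_\sigma$. Then $K\in\Dcal_\sigma$
if and only if every map $\Coker\sigma\ra Z$ lifts to $Y$.
\end{lemma}

\begin{proof}
The snake lemma yields an exact sequence
\[
\Hom_A(\Coker\sigma,Y)\ra\Hom_A(\Coker\sigma,Z)\ra\Coker\Hom_A(\sigma,K)\ra0.\qedhere
\]
\end{proof}

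\begin{definition}\cite{AMV1}
A module $T$ is \emph{silting} if $T\cong\Coker\sigma$ and $\Gen(T)=\Dcal_\sigma$ for
some map $\sigma$ between projective modules. Then $\Gen(T)$ is a torsion class,
called a \emph{silting class}. Silting modules with the same silting class are
\emph{equivalent}.
\end{definition}

For brevity, we call a silting class \emph{small} if it is generated by a finite
dimensional silting module. An example is $\ModA=\Gen(A)$. All our silting modules
will come from the following criterion, a variant of \cite[Proposition 1.3]{AMV3}.

\begin{lemma}\label{criterion}
Let $\Tcal\subseteq\ModA$ be closed under quotients and direct sums, let
$f\colon A\ra M$ be a left $\Tcal$-approximation, and let $\sigma\colon P\ra Q$ be a
projective presentation of $M$ with $\Tcal\subseteq\Dcal_\sigma$. Lift $f$ to a map
$q\colon A\ra Q$ and put
\[
\rho=(\sigma,q)\colon P\oplus A\ra Q.
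\]
Then $\Dcal_\rho=\Gen(M)=\Tcal$, and $M\oplus\Coker f$ is a silting module with
silting class $\Tcal$.
\end{lemma}

\begin{proof}
The components of $\Hom_A(\rho,X)$ are $\Hom_A(\sigma,X)$ and $\Hom_A(q,X)$. On the
kernel $\Hom_A(M,X)$ of the first, the second restricts to $\Hom_A(f,X)$. So
$X\in\Dcal_\rho$ if and only if $X\in\Dcal_\sigma$ and $\Hom_A(f,X)$ is surjective.
Both conditions hold for $X\in\Tcal$, and the latter implies $X\in\Gen(M)$. Thus
$\Tcal\subseteq\Dcal_\rho\subseteq\Gen(M)\subseteq\Tcal$. As $\Coker\rho=\Coker f$ is
a quotient of $M$, we also get $\Dcal_{\sigma\oplus\rho}=\Tcal=\Gen(M\oplus\Coker f)$.
\end{proof}

\begin{corollary}\label{summand}
If $U$ is a direct summand of a finite dimensional silting module $T$, then $\Gen(U)$
is a small silting class. Moreover, there are a minimal left $\Gen(U)$-approximation
$f\colon A\ra U_0$ with $U_0\in\modA$ and a map $\rho$ in $\projA$ such that
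$\Coker\rho=\Coker f$ and $\Dcal_\rho=\Gen(U_0)=\Gen(U)$.
\end{corollary}

\begin{proof}
Let $u_1,\dots,u_n$ be a basis of $U$. Every element of a module $X\in\Gen(U)$ has the
form $\sum g_i(u_i)$ with $g_i\in\Hom_A(U,X)$, so $1\mapsto(u_1,\dots,u_n)$ defines a
left $\Gen(U)$-approximation $A\ra U^n$. Passing to a direct summand $U_0$ of $U^n$,
we obtain a minimal one. Let $\omega$ be a projective presentation of $T$ with
$\Dcal_\omega=\Gen(T)$. Since $U_0$ is a direct summand of $T^n$, its minimal
projective presentation $\sigma$ is a direct summand of $\omega^{\oplus n}$. Hence
$\Gen(U)\subseteq\Dcal_\omega\subseteq\Dcal_\sigma$, and Lemma~\ref{criterion} applies.
\end{proof}

The next statement is obtained in \cite[Section 6]{MS2} from tilting theory in the
morphism category. We prove it by a small object argument in the spirit of \cite{ET}.
For a related construction over commutative rings, see \cite[Construction 4.5]{AH}.

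\begin{proposition}\label{large}
For every set $\Sigma$ of maps in $\projA$, the class
$\Dcal_\Sigma=\bigcap_{\sigma\in\Sigma}\Dcal_\sigma$ is a silting class.
\end{proposition}

\begin{proof}
Write $P_\sigma$ for the domain of $\sigma\in\Sigma$. We define recursively a diagram
of projective modules
\[
A=Q_0\xleftarrow{\ u_1\ }P_1\xrightarrow{\ s_1\ }Q_1\xleftarrow{\ u_2\ }P_2
\xrightarrow{\ s_2\ }Q_2\xleftarrow{\ u_3\ }\cdots
\]
as follows. The map $s_n$ is a direct sum containing one copy of $\sigma$ for each
pair $(\sigma,u)$ with $\sigma\in\Sigma$ and $u\in\Hom_A(P_\sigma,Q_{n-1})$, and $u_n$
equals $u$ on the corresponding copy of $P_\sigma$. Let
$\omega\colon\bigoplus_{n\geq1}P_n\ra\bigoplus_{n\geq0}Q_n$ be given by $s_n-u_n$ on
$P_n$. Put $M=\Coker\omega$, and let $\pi_n\colon Q_n\ra M$ be the canonical maps.

As $P_\sigma$ is finitely generated projective, any map $P_\sigma\ra M$ is a finite
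sum of maps $\pi_{n-1}u$ with $u\colon P_\sigma\ra Q_{n-1}$. Each of these factors
through $\sigma$, because $\pi_{n-1}u_n=\pi_ns_n$. Hence $M\in\Dcal_\Sigma$.

Now let $X\in\Dcal_\Sigma$, so that $X\in\Dcal_{s_n}$ for all $n$. Given any maps
$h_0\colon A\ra X$ and $g_n\colon P_n\ra X$, we can solve the equations
\[
h_ns_n=h_{n-1}u_n+g_n\qquad(n\geq1)
\]
successively for $h_n\colon Q_n\ra X$. This shows that $X\in\Dcal_\omega$. Taking all
$g_n=0$, it also shows that $h_0$ factors through $\pi_0$. So $\pi_0$ is a left
$\Dcal_\Sigma$-approximation, and Lemma~\ref{criterion} applies.
\end{proof}

\subsection{Ring epimorphisms}
By a \emph{ring epimorphism} we mean an epimorphism in the category of unital rings,
the zero ring included. The \emph{epiclass} of $A\ra B$ is its isomorphism class as a
ring under $A$. A full subcategory of $\ModA$ is \emph{bireflective} if it is closed
under kernels, cokernels, products and direct sums. The following facts hold over any
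ring.

\begin{theorem}\label{classical}
\begin{enumerate}
\item \cite[Chapter XI, \S1]{St}, \cite{GdP} If $A\ra B$ is a ring epimorphism, then
the multiplication map $B\otimes_AB\ra B$ is bijective, and restriction of scalars
identifies the category of $B$-modules with a full subcategory $\Xcal_B$ of $\ModA$.
This defines a bijection $\epsilon$ from epiclasses to bireflective subcategories.
\item \cite[Theorem 4.8]{Sch} The subcategory $\Xcal_B$ is closed under extensions if
and only if $\Tor_1^A(B,B)=0$.
\item \cite[Theorems 4.1 and 4.7]{Sch} Let $\rho$ be a map in $\projA$. Among the ring
homomorphisms $A\ra B$ for which $\rho\otimes_AB$ is invertible there is an initial
one, the \emph{universal localisation} $A\ra A_\rho$. It is a ring epimorphism with
$\Tor_1^A(A_\rho,A_\rho)=0$ and $\Xcal_{A_\rho}=\Xcal_\rho$.
\end{enumerate}
\end{theorem}

\section{From silting modules to ring epimorphisms}\label{sec:alpha}

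Let $T$ be a finite dimensional silting module. Corollary~\ref{summand} with $U=T$
provides an exact sequence
\[
A\overset{f}{\ra}T_0\ra T_1\ra0
\]
in $\modA$, where $f$ is a minimal left $\Gen(T)$-approximation, and a presentation
$\rho$ of $T_1$ in $\projA$ with $\Dcal_\rho=\Gen(T_0)=\Gen(T)$. In particular,
\[
\Xcal_\rho=\{X\in\Gen(T)\mid\Hom_A(T_1,X)=0\}.
\]
We denote the epiclass of $A\ra A_\rho$ by $\alpha(T)$. This is the silting ring
epimorphism attached to $T$ in \cite{AMV3}. It can be described through a construction
of Ingalls and Thomas \cite{IT}, which assigns to a torsion class $\Tcal$ the
subcategory
\[
\mathfrak a(\Tcal)=\{X\in\Tcal\mid \Ker g\in\Tcal\text{ for all }g\colon Y\ra X
\text{ with }Y\in\Tcal\}.
\]
The following proposition and its proof are adapted from
\cite[Lemma 3.8 and Proposition 3.9]{MS1}, where the ambient category is $\modA$.

\begin{proposition}\label{alpha}
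With the notation above,
\begin{enumerate}
\item $\Xcal_\rho=\mathfrak a(\Gen(T))$;
\item $\Tcal_{A_\rho}=\Gen(T)$.
\end{enumerate}
Hence $\alpha$ is a well-defined injective map on equivalence classes of finite
dimensional silting modules.
\end{proposition}

\begin{proof}
(1) Let $X\in\Xcal_\rho$ and let $g\colon Y\ra X$ be a map with
$Y\in\Gen(T)=\Dcal_\rho$. Since $\Hom_A(T_1,\Img g)=0$, Lemma~\ref{snake} gives
$\Ker g\in\Dcal_\rho$. Conversely, let $X\in\mathfrak a(\Gen(T))$. A map $T_1\ra X$ is
the same as a map $h\colon T_0\ra X$ with $hf=0$. Then $f$ takes values in
$\Ker h\in\Gen(T)$, so $f=gf$ for some $g\in\End_A(T_0)$ with $hg=0$. By minimality
$g$ is invertible, and $h=0$.

(2) Since $A_\rho\in\Xcal_\rho\subseteq\Gen(T)$, it suffices to show that
$T_0\in\Tcal_{A_\rho}$. Let $N$ be the sum of the images of all maps $T_1\ra T_0$. As
$N\in\Dcal_\rho$, every map $T_1\ra T_0/N$ lifts to $T_0$ by Lemma~\ref{snake}, and is
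therefore zero. So $T_0/N$ is an $A_\rho$-module and lies in $\Tcal_{A_\rho}$.

Now $N$ is also the sum of the images of all $g\in E=\End_A(T_0)$ with $gf=0$. These
$g$ form a left ideal, which lies in the radical of $E$ because each $1-g$ is
invertible by minimality. Suppose that the torsionfree quotient $F$ of $T_0$ with
respect to $\Tcal_{A_\rho}$ is non-zero, and pick $h\neq0$ in the socle of the
$E$-module $\Hom_A(T_0,F)$. The radical annihilates $h$, so $h(N)=0$. We obtain a
non-zero map $T_0/N\ra F$, a contradiction.
\end{proof}

\section{From ring epimorphisms to torsion classes}

Proposition~\ref{alpha}(2) suggests that the inverse of $\alpha$ should send $A\ra B$
to $\Tcal_B$. We need just one property of this torsion class. In
\cite[Lemma 3.3]{AMV3} it is established, for a wider family of subcategories, by
transfinite induction. For ring epimorphisms a tensor product is enough.

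\begin{lemma}\label{image}
Let $A\ra B$ be a ring epimorphism, $X$ a $B$-module and $Y\in\Tcal_B$. Then the image
of every $A$-linear map $g\colon Y\ra X$ is a $B$-submodule of $X$.
\end{lemma}

\begin{proof}
Let $N$ be the cokernel of the $A$-bimodule map $A\ra B$. For each $A$-module $Z$
there is an exact sequence
\[
Z\overset{\eta_Z}{\ra}Z\otimes_AB\ra Z\otimes_AN\ra0,\qquad \eta_Z(z)=z\otimes1.
\]
The modules $Z$ with $Z\otimes_AN=0$ form a torsion class, since $-\otimes_AN$ is
right exact and preserves direct sums. This class contains $B$, as $\eta_B$ is inverse
to the multiplication map. So it contains $Y$, that is, $\eta_Y$ is surjective.
Therefore $g$ has the same image as the $B$-linear map $Y\otimes_AB\ra X$,
$y\otimes b\mapsto g(y)b$.
\end{proof}

The comparison of simple modules in the next proof is the usual way of recovering a
semibrick from the torsion class it generates, see \cite{As} and
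\cite[Section 4]{DIJ}.

\begin{proposition}\label{recover}
Let $A\ra B$ be a ring epimorphism such that $\Tcal_B=\Gen(T)$ for a finite
dimensional silting module $T$.
\begin{enumerate}
\item $B$ is finite dimensional.
\item If $\Tor_1^A(B,B)=0$, then the epiclass of $A\ra B$ is $\alpha(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $B\in\Gen(T)$, the image of some map $T^n\ra B$ contains $1$. By
Lemma~\ref{image} this image is a right ideal, so it is all of $B$.

(2) Let $A\ra C$ represent $\alpha(T)$. Then $\Tcal_C=\Tcal_B$ by
Proposition~\ref{alpha}(2), and both $B$ and $C$ are finite dimensional by (1). Any
non-zero module in this torsion class receives a non-zero $A$-linear map from $B$ and
hence, as $B_B$ has a composition series, from some simple $B$-module. The same holds
for $C$.

Given a simple $B$-module $S$, we can thus find non-zero $A$-linear maps
\[
S''\ra S'\ra S
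\]
with $S'$ a simple $C$-module and $S''$ a simple $B$-module. Both maps are surjective
by Lemma~\ref{image}. Their composite is then non-zero, and it is $B$-linear because
$\Xcal_B$ is full, so it is an isomorphism. It follows that $S\cong S'\in\Xcal_C$.
Since $\Xcal_C$ is closed under extensions, it contains $B$. Being closed under direct
sums and cokernels, it contains $\Xcal_B$. By symmetry $\Xcal_B=\Xcal_C$, and
Theorem~\ref{classical}(1) gives the claim.
\end{proof}

\section{$\tau$-tilting finiteness}

\begin{definition}\cite[Definition 1.1 and Corollary 2.9]{DIJ}\label{def:finite}
The algebra $A$ is \emph{$\tau$-tilting finite} if the number of isomorphism classes
of basic support $\tau$-tilting $A$-modules is finite.
\end{definition}

A finite dimensional module is support $\tau$-tilting if and only if it is silting
\cite[Proposition 3.15]{AMV1}, and each equivalence class of such modules has a unique
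basic member up to isomorphism \cite[Theorem 2.7]{AIR}. So the definition says that
$A$ has finitely many small silting classes, and we use it only in this form.

For torsion classes in $\modA$, the next proposition is contained in
\cite[Theorem 3.1]{DIJ}. From there we take the idea of selecting the summand by means
of a simple module over the endomorphism ring.

\begin{proposition}\label{descent}
Let $T$ be a finite dimensional silting module and let $\Ucal\subsetneq\Gen(T)$ be a
torsion class in $\ModA$. Then $T$ has a direct summand $U$ such that
\[
\Ucal\subseteq\Gen(U)\subsetneq\Gen(T).
\]
\end{proposition}

\begin{proof}
Put $E=\End_A(T)$. Since $T\notin\Ucal$, its torsionfree quotient $F$ with respect to
$\Ucal$ is non-zero. Choose a simple $E$-submodule $L$ of $\Hom_A(T,F)$ and an
idempotent $e\in E$ such that $L$ is, up to isomorphism, the only simple $E$-module
annihilated by $e$. Let $U=e(T)$. A non-zero $h\in L$ satisfies $hEe=0$, so it
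vanishes on the image of every map $U\ra T$. Hence $T\notin\Gen(U)$.

Now let $Y\in\Ucal$ and $H=\Hom_A(T,Y)$. We claim that every $E$-linear map
$\varphi\colon H\ra L$ is zero. Consider the maps
\[
p\colon T^{(H)}\ra Y\qquad\text{and}\qquad p'\colon T^{(H)}\ra F
\]
whose components at $g\in H$ are $g$ and $\varphi(g)$, respectively. The map $p$ is
surjective and every map $T\ra Y$ lifts along it, so $\Ker p\in\Gen(T)$ by
Lemma~\ref{snake}. A map $T\ra\Ker p$ is a finitely supported family $(a_g)_{g\in H}$
in $E$ with $\sum ga_g=0$, and its composite with $p'$ is
$\sum\varphi(g)a_g=\varphi(\sum ga_g)=0$. Thus $p'$ vanishes on $\Ker p$ and factors
through $Y$. As $\Hom_A(Y,F)=0$, we get $p'=0$, which proves the claim.

The $E$-module $H/HeE$ is annihilated by $e$ and does not map onto $L$, so it has no
simple quotient. Since $E$ is finite dimensional, this forces $H=HeE$. In other words,
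every map $T\ra Y$ is a sum of maps factoring through $U$. Hence $Y\in\Gen(U)$.
\end{proof}

\begin{corollary}\label{allsmall}
Over a $\tau$-tilting finite algebra, every torsion class in $\ModA$ is a small
silting class.
\end{corollary}

\begin{proof}
The small silting classes containing a given torsion class $\Ucal$ form a finite
non-empty set. By Proposition~\ref{descent} and Corollary~\ref{summand}, a minimal
element of this set equals $\Ucal$.
\end{proof}

For the converse we need a counterpart of \cite[Lemma 3.10]{DIJ}.

\begin{lemma}\label{chain}
The intersection of a strictly descending chain
$\Tcal_1\supsetneq\Tcal_2\supsetneq\cdots$ of small silting classes is a silting class
which is not small.
\end{lemma}

\begin{proof}
By Corollary~\ref{summand}, we have $\Tcal_n=\Dcal_{\rho_n}$ for a map $\rho_n$ in
$\projA$, and there is a left $\Tcal_n$-approximation $f_n\colon A\ra M_n$. The
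intersection is a silting class by Proposition~\ref{large}. Suppose that it equals
$\Gen(T)$ with $T\in\modA$.

As $M_{n+1}\in\Tcal_n$, there are maps $g_n\colon M_n\ra M_{n+1}$ with
$g_nf_n=f_{n+1}$. Their direct limit $M$ is a quotient of $\bigoplus_{m\geq n}M_m$ for
every $n$, so it lies in $\bigcap\Tcal_n=\Gen(T)$. Hence the map $A\ra M$ induced by
the $f_n$ factors through a map $u\colon A\ra T^r$ with $r$ finite. Since $T^r$ and
$A$ are finitely presented, already some $f_n$ factors through $u$. Then every map
from $A$ to a module in $\Tcal_n$ factors through $T^r$. This gives
$\Tcal_n\subseteq\Gen(T)\subseteq\Tcal_{n+1}$, a contradiction.
\end{proof}

The two main theorems of \cite{AMV3} follow.

\begin{theorem}\cite[Theorem 4.7]{AMV3}\label{bij}
Let $A$ be $\tau$-tilting finite. Then the maps $\alpha$, $\epsilon$ and
$\mathfrak a\colon T\mapsto\mathfrak a(\Gen(T))$ in the triangle
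\[
\xymatrix@C=0pt{
{\left\{\begin{array}{c}\text{\small Finite dimensional}\\
\text{\small silting $A$-modules}\\ \text{\small up to equivalence}\end{array}\right\}}
\ar[rr]^{\alpha}\ar[dr]_{\mathfrak a} & &
{\left\{\begin{array}{c}\text{\small Epiclasses of}\\
\text{\small $A\to B$ with}\\ \text{\small $\Tor_1^A(B,B)=0$}\end{array}\right\}}
\ar[dl]^{\epsilon}\\
& {\left\{\begin{array}{c}\text{\small Extension-closed}\\
\text{\small bireflective}\\ \text{\small subcategories of $\ModA$}\end{array}\right\}} &}
\]
are bijective, and $\epsilon\circ\alpha=\mathfrak a$. In particular, a ring
epimorphism $A\ra B$ with $\Tor_1^A(B,B)=0$ is a universal localisation, and $B$ is
finite dimensional.
\end{theorem}

\begin{proof}
The map $\epsilon$ is bijective by Theorem~\ref{classical}. By
Proposition~\ref{alpha}, the triangle commutes and $\alpha$ is injective. By
Corollary~\ref{allsmall}, Proposition~\ref{recover} applies to every ring epimorphism
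$A\ra B$. So $B$ is finite dimensional and $\alpha$ is surjective. The values of
$\alpha$ are universal localisations by construction.
\end{proof}

\begin{theorem}\cite[Theorem 4.8]{AMV3}\label{main}
For a finite dimensional algebra $A$, the conditions below are equivalent.
\begin{enumerate}
\item The algebra $A$ is $\tau$-tilting finite.
\item Each torsion class in $\ModA$ equals $\Gen(T)$ for some finite dimensional
silting module $T$.
\item Each silting $A$-module is equivalent to a finite dimensional one.
\item The ring epimorphisms $A\ra B$ with $\Tor_1^A(B,B)=0$ fall into finitely many
epiclasses.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{allsmall} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) holds
because silting classes are torsion classes. Theorem~\ref{bij} gives
(1)$\Rightarrow$(4), and the injectivity of $\alpha$ in Proposition~\ref{alpha} gives
(4)$\Rightarrow$(1).

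(3)$\Rightarrow$(1): Let $T$ be a finite dimensional silting module such that
$\Gen(T)$ contains infinitely many small silting classes. By
Proposition~\ref{descent}, each of them other than $\Gen(T)$ lies in a class
$\Gen(U)\subsetneq\Gen(T)$ with $U$ a direct summand of $T$. Up to isomorphism there
are only finitely many such $U$. So one of these classes $\Gen(U)$ again contains
infinitely many small silting classes, and it is itself a small silting class by
Corollary~\ref{summand}. If (1) fails, we may start with $T=A$ and repeat this step to
obtain a strictly descending chain of small silting classes. By Lemma~\ref{chain},
condition (3) fails as well.
\end{proof}

\begin{remark}
Proposition~\ref{recover}(1) makes no assumption on $\Tor_1^A(B,B)$. Together with
Corollary~\ref{allsmall}, it shows that if $A$ is $\tau$-tilting finite, then $B$ is
finite dimensional for \emph{every} ring epimorphism $A\ra B$. For
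representation-finite algebras this is due to Gabriel and de la Pe\~na
\cite[Corollary 2.3]{GdP}.
\end{remark}

\end{document}
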